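\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{On the real zeros of the growth polynomials of Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rems}[tm]{Remarks}
\newtheorem{nota}[tm]{Notation}
\begin{document}
\maketitle

\begin{abstract}
The growth series of the Artin monoid with Coxeter matrix $M$ equals $1/N_M(q)$, where $N_M$ is a polynomial. K.~Saito conjectured that if $M$ is irreducible, of finite type and of rank $l$, then $N_M$ has $l$ distinct zeros in $(0,1]$. We prove that these zeros exist for every finite type and every rank. For the affine type $\tilde A_l$ we prove Saito's corresponding conjecture in a sharp form: there are exactly $l$ zeros in $(0,1]$ and all of them are simple. The proofs use the differential equation of the partial theta function and an inequality for truncations of totally positive matrices.
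\end{abstract}

\section{Introduction}

To a Coxeter matrix $M$ one associates the {\em growth polynomial}
$$N_M(q):=\sum _J(-1)^{|J|}q^{r(J)}~.$$
Here $J$ runs over the sets of standard generators which generate a finite subgroup of the Coxeter group, and $r(J)$ is the number of reflections in this subgroup. The polynomial $N_M$ is also called the denominator, M\"obius or skew-growth polynomial of the Artin monoid of $M$. For $M=A_l$ this monoid consists of the positive braids on $l+1$ strands.

These polynomials are closely related to the {\em partial theta function} $\theta (q,x):=\sum _{j\geq 0}q^{j(j+1)/2}x^j$. We collect some known facts (see \cite{De}, \cite{Sa2}, \cite{Is}, \cite{Ju} and \cite{FlGo}):

\begin{tm}\label{known}
(1) The series $1/N_M(q)$ counts the elements of the Artin monoid by length.

(2) If $M$ is irreducible and of finite type, then $q=1$ is a simple zero of $N_M$. The zero of least modulus is unique, real and positive.

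(3) For $M=A_l$ the latter zero tends, as $l\rightarrow \infty$, to $0.3092\ldots$, the least $q>0$ for which $\theta (q,.)$ has a double zero.
\end{tm}

Saito conjectured in \cite{Sa1} (see also \cite{Sa3}) that for $M$ irreducible, of finite type and of rank $l$, the polynomial $N_M$ has $l-1$ distinct real zeros in $(0,1)$, besides the zero $q=1$. In \cite{Sa2} he extended the conjecture to the affine types; for $\tilde A_l$ it predicts $l$ zeros. The published evidence known to us consists of computations in small ranks, which in the case of $\tilde A_l$ reach $l=8$. The closest general result is due to Ishibe and Saito \cite{IsSa}. They proved the analogous statement for the {\em dual} Artin monoids, whose growth polynomials are different and are related to Jacobi polynomials.

Our results are the three theorems below. Their proofs occupy Sections~\ref{sectrunc}, \ref{secfinite} and~\ref{secaffine}, in this order. A matrix is {\em totally positive} (TP) if all its minors are positive.

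\begin{tm}\label{trunc}
The determinant of a TP square matrix $(A_{ij})$ does not decrease when all entries with $j>i+2$ are replaced by $0$.
\end{tm}

\begin{tm}\label{finite}
Let $M$ be irreducible, of finite type and of rank $l$. Then $N_M$ changes sign at $l-1$ or more points of $(0,1)$. Hence it has at least $l$ distinct zeros in $(0,1]$.
\end{tm}

\begin{tm}\label{affine}
(1) For every $l\geq 1$ the polynomial $N_{\tilde A_l}$ has exactly $l$ zeros in $(0,1]$. They are simple and different from $1$.

(2) Between any two of them there is a zero of $N_{A_l}$.
\end{tm}

\begin{rems}
(1) Theorem~\ref{finite} is the conjecture of \cite{Sa1} in its original wording. We do not prove for the finite types that there are no further zeros in $(0,1)$, nor that the zeros are simple (as is asked in \cite{IsSa}). The affine types other than $\tilde A_l$ are not treated here.

(2) The approach comes from Kostov's paper \cite{Ko}, in which the real zeros of $\theta (q,.)$ are followed as $q$ varies. Interlacing relations keep them from colliding out of turn. When two of them do meet, a heat equation turns the sign of $\partial ^2\theta /\partial x^2$ into a direction of motion, so zeros are lost and never regained. We apply this scheme to the sign changes in the Taylor coefficients of quotients with denominator $\theta$. The interlacing is supplied by Theorem~\ref{trunc}. The heat equation gives the irreversibility in Theorem~\ref{affine}, and its integrated form (\ref{semigroup}) is what allows us to treat the types $B_l$ and $D_l$.

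(3) With $j>i$ in place of $j>i+2$, Theorem~\ref{trunc} is Hadamard's inequality for TP matrices. Inequalities for the truncation of a single row go back to Gantmacher and Krein \cite{GaKr}. Our proof uses the classical elimination of Neville and Whitney, see \cite{Pi}.
\end{rems}

\section{Some facts about $\theta$ and $N_M$}

\begin{nota}
Throughout the paper $q\in (0,1)$. We set
$$E(x):=\theta (q,x/q)=\sum _{j\geq 0}q^{j(j-1)/2}x^j~,\qquad \mu _j(m):=q^{(m-j)(m-j-1)/2}~,$$
where $m$ and $j$ are arbitrary integers. The polynomials $a_n$, $b_n$, $d_n$ and $p_n$ in $q$ are the coefficients of $x^n$ in
$$\frac{1}{E}~,\qquad \frac{1}{E}\sum _{m\geq 0}q^{m^2}x^m~,\qquad \frac{1}{E}\Big( 1+\sum _{m\geq 0}q^{m^2-m}x^m\Big) \qquad {\rm and}\qquad \frac{x}{E}\frac{\partial E}{\partial x}~.$$
\end{nota}

The differential equation of $\theta$ (see \cite{Ko}) takes the form
\begin{equation}\label{DE}
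2q\,\partial E/\partial q=x^2\,\partial ^2E/\partial x^2~.
\end{equation}
One also has
\begin{equation}\label{vand}
\mu _j(m)=q^{m(m-1)/2}\,q^{j(j+1)/2}\,q^{-jm}~,
\end{equation}
and for $m\geq 1$ (in the second equality for $m\geq 0$)
\begin{equation}\label{rec}
\sum _{j=0}^m\mu _j(m)a_j=0~,\quad \sum _{j=0}^m\mu _j(m)b_j=q^{m^2}~,\quad \sum _{j=0}^m\mu _j(m)d_j=q^{m^2-m}~.
\end{equation}
The first values are $a_0=b_0=1$, $d_0=2$, $a_1=d_1=-1$, $a_2=1-q$ and $d_2=(1-q)^2$.

\begin{lm}\label{gen}
(1) For $n\geq 2$ one has
$$N_{A_{n-1}}=(-1)^na_n~,\quad N_{B_n}=(-1)^nb_n~,\quad N_{D_n}=(-1)^nd_n~,\quad N_{\tilde A_{n-1}}=(-1)^{n-1}p_n~.$$

(2) For $q$ close to $0$ the numbers $a_n$, $b_n$, $d_n$ and $-p_n$ $(n\geq 1)$ have the sign of $(-1)^n$.

(3) For $q$ close to $1$ one has $a_n>0$ $(n\geq 2)$, $b_n<0$ $(n\geq 1)$ and $d_n<0$ $(n\geq 3)$. Moreover, $p_n(1)=1$.
\end{lm}

\begin{proof}
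For the finite types part (1) is equivalent to the determinantal formulas of \cite{FlGo}; we recall the reason. In type $A_{n-1}$ the sets $J$ correspond to the compositions of $n$, a part $k$ having weight $(-1)^{k-1}q^{k(k-1)/2}$. Thus $N_{A_{n-1}}=h_n:=(-1)^na_n$.

In type $B_n$ one splits off the component $B_m$, $m\geq 0$, at the end of the graph. This gives $\sum _{m\geq 0}(-1)^mq^{m^2}h_{n-m}$. In type $D_n$ the sets containing both nodes of the fork contribute $\sum _{m\geq 2}(-1)^mq^{m^2-m}h_{n-m}$, and the other sets contribute $2h_n-h_{n-1}$. In type $\tilde A_{n-1}$ the compositions are cyclic. A part $k$ can cover a fixed position in $k$ ways, which gives $\sum _k(-1)^{k-1}kq^{k(k-1)/2}h_{n-k}$.

Part (2) follows from $N_M(0)=1$ and from the first values. For $q=1$ the series $E$, $\sum q^{m^2}x^m$ and $\sum q^{m^2-m}x^m$ all equal $1/(1-x)$. Hence $p_n(1)=1$. For the indices in part (3) the polynomials $a_n$, $b_n$ and $d_n$ vanish at $q=1$, and differentiation of the generating series gives $a_n'(1)=-1$, $b_n'(1)=n$ and $d_n'(1)=n-2$.
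\end{proof}

We use three classical facts (see \cite{Ka} and \cite{Pi}).

(F1) (Fekete) A matrix is TP if all its minors with consecutive rows and consecutive columns are positive.

(F2) One has $\det (e^{\alpha _i\beta _j})>0$ for increasing $\alpha _i$ and $\beta _j$. This remains true when some $\alpha _i$ coincide and the corresponding rows are replaced by successive derivatives in $\alpha$. In particular, by (\ref{vand}), the matrix $(\mu _j(m))$ is TP.

(F3) (Sturm) Let $V(q)$ be the number of sign changes in a sequence of real polynomials $f_0,\ldots ,f_n$, where $f_0$ has no zeros in $(0,1)$. We say that the sequence has {\em property (S) at} $f_m$ if $f_m(q)=0$ implies $f_{m-1}(q)f_{m+1}(q)<0$. If this holds for $0<m<n$, then $V$ changes only at the points where $f_n$ changes sign, and there it changes by $\pm 1$.

\section{Proof of Theorem~\protect\ref{trunc}}\label{sectrunc}

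We prove a more general statement, which is needed for the types $B_l$ and $D_l$.

\begin{defi}
Let $A$ be a matrix with positive first column. Divide each row by its first entry, subtract from each row the preceding one, and delete the first row and the first column. We denote the result by $\partial A$.

Let $\mathcal{T}_0$ be the class of TP matrices. For $r=1$, $2$, the class $\mathcal{T}_r$ consists of the matrices $A$ whose first column is positive, whose columns from the fourth one on are nonnegative, and for which $\partial A\in \mathcal{T}_{r-1}$. An infinite matrix belongs to a class if all its leading square submatrices do.

For $\lambda \in [0,1]$ we obtain $A^{\lambda}$ from $A$ by multiplying $A_{14}$ by $\lambda$ and replacing all other entries with $j>i+2$ by $0$.
\end{defi}

A minor of $\partial A$ with consecutive rows is a positive multiple of a minor of $A$ with consecutive rows which contains the first column. By (F1), $\mathcal{T}_0\subset \mathcal{T}_1\subset \mathcal{T}_2$.

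The class $\mathcal{T}_1$ is preserved when one deletes rows, or columns other than the first. Indeed, on $\partial A$ this amounts to deleting columns and passing to sums of disjoint groups of consecutive rows, and these operations preserve total positivity.

Theorem~\ref{trunc} is a particular case of the following proposition.

\begin{prop}\label{detpos}
If $A\in \mathcal{T}_2$ is a square matrix, then $\det A^{\lambda}\geq \det A>0$.
\end{prop}

\begin{proof}
We use induction on the size $N$. One may assume that the first column consists of units. Set $B:=\partial A\in \mathcal{T}_1$. Then $\det A=\det B>0$, and for $N\leq 3$ one has $A^{\lambda}=A$.

For $N\geq 4$ apply the same row subtractions to $A^{\lambda}$. This gives
$$\det A^{\lambda}=\det (B^0+\Gamma )~,$$
where the only possibly nonzero entries of $\Gamma$ are $\gamma _i:=\Gamma _{i,i+2}$, $1\leq i\leq N-3$. They equal $\gamma _1=(1-\lambda )A_{14}\geq 0$ and $\gamma _i=A_{i,i+3}\geq 0$ for $i>1$.

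For $S\subset \{ 1,\ldots ,N-3\}$ let $B_S$ be the matrix $B$ without the rows $i$ and the columns $i+2$, $i\in S$. Deleting the same rows and columns from $B^0$ gives exactly $(B_S)^0$. The positions $(i,i+2)$ have cofactor sign $+$. Therefore
$$\det (B^0+\Gamma )=\sum _S\Big( \prod _{i\in S}\gamma _i\Big) \det (B_S)^0~.$$
All matrices $B_S$ belong to $\mathcal{T}_1$. By induction every term is nonnegative, and the term with $S=\emptyset$ is at least $\det B$.
\end{proof}

\begin{lm}\label{sturm}
Let $A\in \mathcal{T}_2$ be an infinite matrix with $A_{i,i+2}>0$ for all $i$. Let $A^{\lambda}c=0$, where $c=(c_1,c_2,\ldots )$ and $c_1\neq 0$. If $c_n=0$ for some $n\geq 4$, then $c_{n-1}c_{n+1}<0$.
\end{lm}

\begin{proof}
Let $\Delta _N>0$ be the leading minor of $A^{\lambda}$ of order $N$. The first $n-1$ equations form a system for $c_1,\ldots ,c_{n-1}$ with determinant $\Delta _{n-1}$ and right-hand side $(0,\ldots ,0,-A_{n-1,n+1}c_{n+1})$. As $c_1\neq 0$, one has $c_{n+1}\neq 0$. Cramer's rule gives $c_{n-1}=-A_{n-1,n+1}c_{n+1}\Delta _{n-2}/\Delta _{n-1}$.
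\end{proof}

\section{Proof of Theorem~\protect\ref{finite}}\label{secfinite}

The columns of our matrices are functions of the row index $m$, and the range of $m$ is specified each time.

\subsection{The types $A_l$ and $B_l$}

\begin{prop}\label{SA}
The sequence $(a_m)$ has property (S) at all $a_m$, $m\geq 1$.
\end{prop}

\begin{proof}
The polynomials $a_1$ and $a_2$ have no zeros in $(0,1)$. For $m\geq 3$ apply Lemma~\ref{sturm} to the TP matrix with columns $\mu _0,\mu _1,\ldots$ and rows $m\geq 2$. Take $\lambda =0$ and $c=(a_0,a_1,\ldots )$, see (\ref{rec}).
\end{proof}

For $B_l$ and $D_l$ the right-hand side in (\ref{rec}) becomes an additional column $\varphi$. It can destroy total positivity. We therefore add it together with $m\varphi$, because an adjacent pair of columns can be moved past other columns without a change of sign. The same device underlies the theorems of Krein and Adler on Wronskians.

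\begin{lm}\label{pair}
Let $\varphi (m)=q^{m^2}$ or $\varphi (m)=q^{m^2-m}$. Let $\nu _i=\sum _{j\geq 0}\gamma _{ij}\mu _j$, $i\geq 1$, be finite sums, where for $i\geq 3$ each $\nu _i$ is one of the $\mu _j$. Set
$$K_i(w):=\sum _j\gamma _{ij}q^{j^2+j/2}w^j~.$$
Suppose that $\det (K_i(w_k))>0$ for any $r\geq 1$ consecutive indices $i$ and any $0<w_1<\cdots <w_r$. Then for $m_0\geq 0$ the matrix $A$ with columns $\varphi ,m\varphi ,\nu _1,\nu _2,\ldots$ and rows $m\geq m_0$ belongs to $\mathcal{T}_2$.
\end{lm}

\begin{proof}
Set $R_{\xi}(m):=q^{(m-\xi )^2}$. The semigroup property of the heat kernel reads
\begin{equation}\label{semigroup}
q^{(m-j)^2/2}=\kappa \int _{\mathbb{R}}R_{\xi}(m)\,q^{(\xi -j)^2}d\xi ~,\qquad \kappa =\kappa (q)>0~.
\end{equation}
Hence
$$q^{m/2}\nu _i(m)=\kappa \int _{\mathbb{R}}R_{\xi}(m)\,q^{\xi ^2}K_i(q^{-2\xi})\,d\xi ~.$$
In particular $\nu _i>0$. The function $q^{m/2}\varphi (m)$ is a positive multiple of $R_{\alpha}(m)$, where $\alpha =\mp 1/4$.

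Consider a minor of $A$ containing the first two columns and $r$ consecutive columns $\nu _i$. Up to a positive factor it equals
$$\int _{\xi _1<\cdots <\xi _r}\det (R_{\alpha},mR_{\alpha},R_{\xi _1},\ldots ,R_{\xi _r})\,\det (K_i(q^{-2\xi _k}))\prod _kq^{\xi _k^2}\,d\xi _k~.$$
Suppose that no $\xi _k$ equals $\alpha$. Then the pair $R_{\alpha}$, $mR_{\alpha}$ can be moved to its natural place by an even permutation, so the first determinant is positive by (F2). Thus the minor is positive.

The first column of $\partial A$ consists of units. By (F1) the matrix $\partial \partial A$ is TP. Finally, the ratio of the values of $\mu _j/\varphi$ at $m+1$ and at $m$ equals $q^{-m-j-1}$ or $q^{-m-j}$, which is at least $1$. Hence the columns of $\partial A$ from the fourth one on are nonnegative.
\end{proof}

\begin{prop}\label{SB}
The sequence $(b_m)$ has property (S) at all $b_m$, $m\geq 1$.
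\end{prop}

\begin{proof}
Apply Lemma~\ref{pair} with $\varphi =q^{m^2}$, $\nu _i=\mu _{i-1}$ and $m_0=0$. Then apply Lemma~\ref{sturm} with $\lambda =0$ and $c=(-1,0,b_0,b_1,\ldots )$.
\end{proof}

\subsection{The first polynomials of type $D_l$}

In the rest of this section $\varphi (m)=q^{m^2-m}$. From (\ref{rec}) one finds
\begin{align*}
d_3&=-(1-q)P~,\qquad P:=1-2q-q^2+q^3+q^4+q^5~,\\
d_4&=1-4q+3q^2+2q^3-3q^6+q^{12}~,\\
d_5&=-(1-5q+6q^2+2q^3-4q^4+q^5-4q^6+q^7+2q^{10}+q^{12}-q^{20})~.
\end{align*}
The coefficients of $d_3/(1-q)$, $d_4/(1-q)$ and $d_5/(1-q)$ have $2$, $3$ and $4$ sign changes respectively. By Descartes' rule, the following table of rounded values accounts for all zeros of these polynomials in $(0,1)$:
$$\begin{array}{c|rrrrrrc}
q&0&0.5&0.67&0.765&0.79&0.8&1^-\\ \hline
d_3&-1&0.0156&0.0500&0.0148&0.0029&-0.0019&-\\
d_4&1&-0.0466&0.0050&0.0299&0.0282&0.0263&-\\
d_5&-1&0.0212&-0.0170&0.0019&0.0104&0.0136&-
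\end{array}$$

\begin{lm}\label{signs}
(1) There is $q_*\in (0.79,0.8)$ such that $d_3>0$ on $[0.5,q_*)$ and $d_3<0$ on $(q_*,1)$. One has $d_4>0$ on $[0.67,0.8]$ and $d_5>0$ on $[0.765,0.8]$.

(2) On $[0.79,0.8]$ one has $d_3>-0.002$ and $d_4>0.02$.

(3) On $[0.8,1)$ one has $2d_2^2<3q^2|d_3|$.
\end{lm}

\begin{proof}
Part (1) is read off the table. The polynomial $P$ increases on $[0.79,1]$ and $P(0.8)=0.00928$. This gives the bound for $d_3$ in part (2). It also gives part (3), because $2(1-q)^3\leq 0.016<3q^2P$ for $q\geq 0.8$. On $[0.79,0.8]$ one has
$$d_4'=-4+6q+6q^2-18q^5+12q^{11}<4.64-5.53+1.04<0.2~,$$
so $d_4>d_4(0.8)-0.002>0.02$.
\end{proof}

Property (S) fails at $d_3$ for $q=q_*$, since there $d_2d_4>0$. The next two subsections show that this is the only failure at $d_m$, $m\geq 3$. The idea is to merge several of the first columns into one.

\subsection{The type $D_l$ for $q\geq 0.8$}

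\begin{prop}\label{SD1}
For $q\in [0.8,1)$ property (S) holds at all $d_m$, $m\geq 3$.
\end{prop}

\begin{proof}
By Lemma~\ref{signs}, $d_3<0$. Set $\nu :=\mu _1-d_2\mu _2+|d_3|\mu _3$. We check the hypothesis of Lemma~\ref{pair} for the columns $\mu _0,\nu ,\mu _4,\mu _5,\ldots$. Up to positive factors the corresponding functions are $1,K,w^4,w^5,\ldots$, where
$$K=\alpha _1w-\alpha _2w^2+\alpha _3w^3~,\qquad \alpha _1=q^{3/2}~,\quad \alpha _2=d_2q^5~,\quad \alpha _3=|d_3|q^{21/2}~.$$
By part (3) of Lemma~\ref{signs}, $(8/3)\alpha _2^2<4\alpha _1\alpha _3$.

Only the determinants containing $K$ need attention. Suppose that a nontrivial combination $cK+\sum _{j\in J}c_jw^j$ has $|J|+1$ distinct positive zeros. Here $J$ is $\{ 4,\ldots ,r\}$ or $\{ 0,4,\ldots ,r\}$, with $r\geq 3$. Apply the operators $w\,d/dw-j$, $j\in J$. By Rolle's theorem the resulting function
$$c\big( \alpha _1\pi (1)w-\alpha _2\pi (2)w^2+\alpha _3\pi (3)w^3\big) ~,\qquad \pi (i):=\prod _{j\in J}(i-j)~,$$
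has a positive zero. However,
$$0<\frac{\pi (2)^2}{\pi (1)\pi (3)}\leq \frac{4}{3}\prod _{j=4}^r\frac{(j-2)^2}{(j-1)(j-3)}=\frac{4}{3}\cdot \frac{2(r-2)}{r-1}<\frac{8}{3}~,$$
so the discriminant is negative. Hence $c=0$, and this contradicts (F2). Thus the determinants do not vanish. The same is true when $\alpha _2$ decreases to $0$, and for $\alpha _2=0$ they are positive by (F2).

Therefore the matrix $A$ with columns $\varphi ,m\varphi ,\mu _0,\nu ,\mu _4,\ldots$ and rows $m\geq 2$ belongs to $\mathcal{T}_2$. Define $\lambda$ by
$$\lambda \nu (2)=\mu _1(2)-d_2\mu _2(2)=1-d_2~.$$
As $\nu (2)=1-d_2+q|d_3|$, one has $\lambda \in (0,1)$. The equations (\ref{rec}) with $m\geq 2$ mean that $A^{\lambda}c=0$ for $c=(-1,0,2,-1,d_4,d_5,\ldots )$. Since $c_4$ has the sign of $d_3$, Lemma~\ref{sturm} gives property (S) at $d_m$ for $m\geq 4$.
\end{proof}

\subsection{The type $D_l$ for $q\leq 0.8$}

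In this range the column $m\varphi$ is not needed, provided that a few rows are omitted.

\begin{lm}\label{ordinary}
Set $\tau _1=0.5$, $\tau _2=0.67$, $\tau _3=0.765$ and $\tau _4=0.8$. If $1\leq m_0\leq 4$ and $q\leq \tau _{m_0}$, then the matrix with columns $\varphi ,\mu _0,\mu _1,\ldots$ and rows $m\geq m_0$ is TP.
\end{lm}

\begin{proof}
Divide the $m$th row by $q^{m(m-1)/2}$. Then $\varphi$ becomes $q^{m(m-1)/2}$ and $\mu _j$ becomes a positive multiple of $q^{-jm}$. By (F1) and (F2) it suffices to consider the minors with columns $\varphi ,\mu _0,\ldots ,\mu _{r-1}$ and rows $m,\ldots ,m+r$.

Let $T$ be the shift $m\mapsto m+1$. The operator $\prod _{j=0}^{r-1}(1-q^jT)$ annihilates all these columns but the first. Hence the minor is a positive multiple of
$$\prod _{j=0}^{r-1}(1-q^jT)\,q^{m(m-1)/2}=q^{m(m-1)/2}W(q^m)~,\qquad W(z):=\sum _{i=0}^r(-1)^i\binom{r}{i}_{\!q}q^{i(i-1)}z^i~.$$
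(Up to scaling, $W$ is a Stieltjes--Wigert polynomial.) Comparing coefficients one gets
$$W(z)=(1+q^rz)W(qz)-zW(q^2z)~.$$
Thus the ratios $\rho _m:=W(q^m)/W(q^{m+1})$ satisfy $\rho _m\geq 1-q^m/\rho _{m+1}$ whenever $\rho _{m+1}>0$.

As $m\rightarrow \infty$, both $W(q^m)$ and $\rho _m$ tend to $1$. By descending induction $\rho _m\geq 0.7$ as long as $q^m\leq 0.21$. Continuing the descent one obtains the following lower bounds:
$$\begin{array}{lllll}
q\leq 0.8:&\rho _7\geq 0.7,&\rho _6>0.625,&\rho _5>0.475,&\rho _4>0~;\\
q\leq 0.765:&\rho _6\geq 0.7,&\rho _5>0.625,&\rho _4>0.452,&\rho _3>0~;\\
q\leq 0.67:&\rho _4\geq 0.7,&\rho _3>0.57,&\rho _2>0~;&\\
q\leq 0.5:&\rho _3\geq 0.7,&\rho _2>0.64,&\rho _1>0~.&
\end{array}$$
Hence $W(q^m)>0$ for $m\geq m_0$.
\end{proof}

\begin{prop}\label{SD2}
For $q\in (0,0.8]$ property (S) holds at all $d_m$, $m\geq 3$, except at $d_3$ for $q=q_*$.
\end{prop}

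\begin{proof}
For $q\leq 0.5$ use Lemma~\ref{ordinary} with $m_0=1$, and Lemma~\ref{sturm} with $\lambda =0$ and $c=(-1,d_0,d_1,\ldots )$.

Otherwise choose $L\in \{ 3,4,5\}$ with $\tau _{L-2}\leq q\leq \tau _{L-1}$. By Lemma~\ref{signs} the numbers $d_2,\ldots ,d_L$ are positive, except that $d_3\leq 0$ when $L=5$ and $q\geq q_*$. It remains to prove (S) at $d_m$ for $m>L$.

Set $\nu :=\sum _{j=2}^Ld_j\mu _j$. Let $A$ be the matrix with columns $\varphi ,\mu _0,\mu _1,\nu ,\mu _{L+1},\ldots$ and rows $m\geq L-1$. We claim that $A$ is TP. By (F1) and Lemma~\ref{ordinary} it suffices to consider a minor with consecutive rows and columns which contains $\nu$. Such a minor equals $\sum _{j=2}^Ld_j\delta _j$, where $\delta _j>0$ is the minor with $\mu _j$ in place of $\nu$. This proves the claim when $d_3\geq 0$.

When $d_3<0$, one has $L=5$ and $3|d_3|<d_4$ by part (2) of Lemma~\ref{signs}. So it suffices to show that $\delta _3/\delta _4<3$.

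Suppose first that the columns are $\mu _j,\mu _6,\ldots ,\mu _r$ with $r\geq 5$, and that the first row is $m\geq 4$. As in the proof of Lemma~\ref{ordinary}, $\delta _j$ equals $q^{j(j+1)/2-jm}\prod _{i=6}^r(1-q^{i-j})$ times a factor independent of $j$. Hence
$$\delta _3/\delta _4=q^{m-4}(1-q^{r-3})/(1-q^2)<1/0.36<3~.$$

Suppose next that the first column $u$ precedes $\mu _j$. Let $X$ be the set of the columns other than $u$ and $\mu _j$. Let $I$ be the set of rows and let $I'$ be $I$ without its first element. Write $[\ldots ]_I$ for the minor with rows $I$ and with the indicated columns in their natural order. The three-term Pl\"ucker relation gives
$$[u,X,\mu _4]_I[X,\mu _3]_{I'}-[u,X,\mu _3]_I[X,\mu _4]_{I'}=[X,\mu _3,\mu _4]_I[u,X]_{I'}>0~.$$
Thus deleting the first row and the first column increases the ratio $\delta _3/\delta _4$. After at most three deletions we are in the previous case. The claim is proved.

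Define $\lambda$ by $\lambda \nu (L-1)=\sum _{j=2}^{L-1}d_j\mu _j(L-1)$. This sum is positive; for $L=5$ it equals $qd_2+d_3+d_4$. It is less than $\nu (L-1)$ because $d_L>0$. Hence $\lambda \in (0,1)$. The equations (\ref{rec}) with $m\geq L-1$ mean that $A^{\lambda}c=0$ for $c=(-1,2,-1,1,d_{L+1},\ldots )$. Since $c_4$ has the sign of $d_L$, Lemma~\ref{sturm} finishes the proof.
\end{proof}

\subsection{Completion of the proof of Theorem~\protect\ref{finite}}

We count sign changes by means of (F3) and Lemma~\ref{gen}, as $q$ increases from $0^+$ to $1^-$.

{\em Type $A_l$.} Set $n=l+1$. For the sequence $a_0,\ldots ,a_n$ the number $V$ goes from $n$ to $2$. By Proposition~\ref{SA}, $a_n$ changes sign at least $n-2=l-1$ times.

{\em Type $B_l$.} For the sequence $b_0,\ldots ,b_l$ the number $V$ goes from $l$ to $1$. By Proposition~\ref{SB}, $b_l$ changes sign at least $l-1$ times.

{\em Type $D_l$, $l\geq 4$.} For the sequence $d_2,\ldots ,d_l$ the number $V$ goes from $l-2$ to $1$. At $q_*$ the signs of $d_2,d_3,d_4$ pass from $+,+,+$ to $+,-,+$, which adds $2$ to $V$. By Propositions~\ref{SD1} and~\ref{SD2} all other changes of $V$ come from the sign changes of $d_l$. Hence there are at least $(l-2)+2-1=l-1$ of these.

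{\em The remaining types.} For $I_2(p)$, $p\geq 3$, the polynomial $1-2q+q^p$ is positive at $0$ and negative just to the left of $1$. The six other polynomials are listed in \cite[Section~2]{FlGo}. Each of them takes alternating signs at the points below, the sign at $1^-$ being opposite to that of $N_M'(1)$:
$$\begin{array}{l|l|r}
M&{\rm points}&N_M'(1)\\ \hline
H_3&0,\ 0.6,\ 1^-&-8\\
F_4&0,\ 0.5,\ 0.75,\ 1^-&10\\
H_4&0,\ 0.5,\ 0.75,\ 1^-&42\\
E_6&0,\ 0.45,\ 0.6,\ 0.75,\ 0.85,\ 1^-&7\\
E_7&0,\ 0.4,\ 0.55,\ 0.7,\ 0.8,\ 0.9,\ 1^-&-16\\
E_8&0,\ 0.4,\ 0.5,\ 0.6,\ 0.75,\ 0.85,\ 0.95,\ 1^-&44
\end{array}$$

Finally, $N_M(1)=\sum _J(-1)^{|J|}=0$ for every finite type. \qed

\section{Proof of Theorem~\protect\ref{affine}}\label{secaffine}

Set $n=l+1\geq 2$, $s:=-\log q>0$ and
$$Q_n(y):=\sum _{j=0}^na_jq^{j(j+1)/2}e^{sjy}~.$$
By (\ref{vand}),
\begin{equation}\label{derivs}
q^{n(n-1)/2}Q_n^{(k)}(n)=s^k\sum _{j=0}^nj^k\mu _j(n)a_j~.
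\end{equation}
In particular $Q_m(m)=0$ for all $m\geq 1$, by (\ref{rec}).

\begin{lm}\label{twozeros}
For $n\geq 2$ the function $Q_n$ has at most two zeros in $[n,\infty )$, counted with multiplicity.
\end{lm}

\begin{proof}
Take $n\leq y_1<y_2<y_3$. Consider the TP matrix $A=(e^{sjy})$ with columns $j=0,\ldots ,n$ and rows $y=2,\ldots ,n-1,y_1,y_2,y_3$. By Theorem~\ref{trunc}, $\det A^0\geq \det A$. The last three rows of $A^0$ and of $A$ are the same. So one can divide the inequality by $\prod _{i<k}(y_k-y_i)$ and let some of the $y_i$ coincide. Their rows are then replaced by derivatives, and the right-hand side stays positive by (F2).

Suppose that $Q_n$ has three zeros $y_1\leq y_2\leq y_3$ in $[n,\infty )$. Together with the equalities $Q_m(m)=0$, $2\leq m\leq n-1$, this puts the nonzero vector $(a_jq^{j(j+1)/2})$ in the kernel of the corresponding matrix $A^0$. This is a contradiction.
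\end{proof}

By the definition of $p_n$ and by (\ref{derivs}),
\begin{equation}\label{pn}
p_n=\sum _{j=0}^n(n-j)\mu _j(n)a_j=-q^{n(n-1)/2}Q_n'(n)/s~.
\end{equation}

\begin{prop}\label{irreversible}
(1) If $a_n(q)=0$, then $a_{n-1}(q)p_n(q)<0$.

(2) If $p_n(q)=0$, then $a_n(q)p_n'(q)>0$.
\end{prop}

\begin{proof}
If $a_n=0$, then $n\geq 3$, and $a_{n-1}\neq 0$ by Proposition~\ref{SA}. The function $Q_n=Q_{n-1}$ vanishes at $n-1$ and at $n$. By Lemma~\ref{twozeros} these zeros are simple and there are none to the right of $n$. Hence $Q_n'(n)$ has the sign of the leading coefficient, i.e.\ of $a_{n-1}$. Part (1) now follows from (\ref{pn}).

If $p_n=0$, then $a_n\neq 0$ by part (1), and $Q_n(n)=Q_n'(n)=0$. By Lemma~\ref{twozeros} this zero is exactly double and is the rightmost one. Hence $Q_n''(n)$ has the sign of $a_n$.

The coefficient of $x^n$ in $\log E$ equals $p_n/n$. Divide equation (\ref{DE}) by $E$ and compare the coefficients of $x^n$. This gives
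$$\frac{2q}{n}\,p_n'=\sum _{j=0}^n(n-j)(n-j-1)\mu _j(n)a_j=q^{n(n-1)/2}Q_n''(n)/s^2~,$$
where the last equality uses (\ref{derivs}) and $Q_n(n)=Q_n'(n)=0$. This proves part (2).
\end{proof}

Consider the sequence $a_0,a_1,\ldots ,a_n,p_n$. It has property (S) at $a_1,\ldots ,a_n$, by Proposition~\ref{SA} and part (1) of Proposition~\ref{irreversible}. By part (2) of the latter proposition, every zero of $p_n$ in $(0,1)$ is simple. Moreover, when $q$ increases through such a zero, the product $a_np_n$ passes from negative to positive values. So each zero of $p_n$ lowers $V$ by exactly $1$, and a lost sign change is never regained.

By Lemma~\ref{gen}, $V=n+1$ for $q$ close to $0$ and $V=2$ for $q$ close to $1$. Hence $p_n$ has exactly $n-1=l$ zeros in $(0,1)$, while $p_n(1)=1$. This proves part (1) of the theorem.

At two consecutive zeros of $p_n$ the derivative $p_n'$ has opposite signs. By part (2) of Proposition~\ref{irreversible} so does $a_n=\pm N_{A_l}$. This proves part (2). \qed

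\end{document}
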